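\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[all]{xy}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\vt}{\widetilde{v}}

\begin{document}

\title{Morphisms of 1-motives defined by a commutator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{14K30, 14C20}
\keywords{1-motives, line bundles, Cartier duality, linearizations}

\begin{abstract}
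Let $M$ be a 1-motive over a scheme $S$, and suppose that $S$ is normal or
that $M$ has no toric part. Bertolin and Brochard constructed a functorial
homomorphism $\Phi:\Pic(M)/\Pic(S)\to\Hom(M,M^*)$, using the theory of
cubical structures. We give a short proof of their theorem which does not use
this theory. Locally on $S$, both the lattice and the torus of $M$ act on a
line bundle $L$. The commutator of the two actions is the lattice component of
$\Phi(L)$. It cancels on $\mu_a^*L\otimes L^{-1}$, and this gives the other
component.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $A$ be an abelian scheme over a scheme $S$, with dual $A^*$, and write
$\mu_a$ for the translation by a point $a$. By the Theorem of the Square, each
line bundle $N$ on $A$ defines a homomorphism
\[
\varphi_N:A\longrightarrow A^*,\qquad a\longmapsto\mu_a^*N\otimes N^{-1}.
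\]
Abelian schemes are special cases of the 1-motives of Deligne \cite[\S10]{D}.
A 1-motive over $S$ is a complex $M=[u:X\to G]$ of commutative $S$-group
schemes in which
\begin{itemize}
\item the \emph{lattice} $X$ is \'etale locally isomorphic to some $\ZZ^n$;
\item $G$ is an extension of an abelian scheme $A$ by a torus $T$, called the
\emph{toric part}.
\end{itemize}
Morphisms are morphisms of complexes. Each 1-motive $M$ has a Cartier dual
$M^*$, and each morphism $F:M_1\to M$ has a transpose $F^t:M^*\to M_1^*$. The
Picard group $\Pic(M)$ is that of the quotient stack $[G/X]$.

The purpose of this paper is to give an elementary proof of the following
theorem of Bertolin and Brochard \cite[Theorem 1.1]{BB}.

\begin{theorem}\label{thm:main}
Let $M$ be a 1-motive over a scheme $S$, and suppose that
\begin{equation}\tag{H}\label{H}
S\text{ is normal, or the toric part of }M\text{ is trivial.}
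\end{equation}
There is a group homomorphism
\[
\Phi:\Pic(M)/\Pic(S)\longrightarrow\Hom(M,M^*)
\]
which equals $N\mapsto\varphi_N$ when $M$ is an abelian scheme. It is
functorial among 1-motives satisfying \eqref{H}: it commutes with base change,
and $\Phi(F^*L)=F^t\circ\Phi(L)\circ F$ for every morphism $F:M_1\to M$ and
every $L\in\Pic(M)$.
\end{theorem}

No noetherian hypothesis is made. The homomorphism obtained is the one of
\cite{BB} (Remark~\ref{rem:comparison}).

\medskip
\textbf{The commutator}: A line bundle on $M$ is a line bundle $L$ on $G$ with
an action $\delta$ of $X$. Locally on $S$ it also admits an action $\rho$ of
$T$, and the two actions satisfy
\[
\delta_x\rho_t=\lambda(x)(t)\,\rho_t\delta_x
\]
for a homomorphism $\lambda$ from $X$ to the character group of $T$. On
$\mu_a^*L\otimes L^{-1}$ they act by conjugation, which does not see scalars,
so there they commute. Hence this bundle descends to $[A/X]$, where it defines
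a point $f(a)$ of the semi-abelian part of $M^*$. We set
$\Phi(L)=(\lambda,f)$. The compatibility between $\lambda$ and $f$ is the same
relation again, read as a property of the section $\delta_x$ of
$\mu_{u(x)}^*L\otimes L^{-1}$. Apart from descent and the duality of abelian
schemes, the proof needs only two classical facts on Laurent polynomials,
which we prove in Section~\ref{sec:torus}.

\medskip
\textbf{Earlier work}: There are two constructions of $\Phi$ in \cite{BB}. One
extends the Theorem of the Cube, in the strong form of Breen \cite{Breen}, from
$G$ to $[G/X]$. The other is explicit. It uses the descent of cubical line
bundles from $G$ to $A$ and a computation with push-outs of extensions, and its
additivity is obtained by comparison with the first. Both rest on the Theorem
of the Cube for semi-abelian schemes over a normal base \cite[Chp I, 2.6]{MB}.
So does the treatment of certain semi-abelian schemes by divisorial
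correspondences in \cite{BG}.

Our proof is closest to the explicit construction, to which we owe the plan of
working locally with a bundle that comes from $A$, and the formula for $f$. The
commutation relation is not new either. It is the Heisenberg relation of the
theory of degenerating abelian varieties (Mumford \cite{Mu}, Faltings and Chai
\cite[Chp II, III]{FC}), and $\lambda$ also appears in the description by
Bosch and L\"utkebohmert \cite{BL} of line bundles on uniformized abelian
varieties (see \cite[Theorem 3.6]{FRSS}). Our contribution is to derive the
whole of Theorem~\ref{thm:main} from this relation. The d\'evissage of
$\Pic(M)$ and the Theorem of the Cube for 1-motives, which are separate results
of \cite{BB}, are neither used nor reproved.

\section{Notation}

A scheme is \emph{normal} if its local rings are integrally closed domains.
Points of an $S$-scheme take values in an arbitrary $S$-scheme $U$. Group laws
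are written additively, except in $\Gm$. We put
$T^D=\underline{\Hom}(T,\Gm)$ and $X^D=\underline{\Hom}(X,\Gm)$, so that $T^D$
is a lattice and $X^D$ is a torus. We write $\pi:G\to A$ for the projection and
regard $T$ as a subgroup of $G$.

A line bundle $L$ is identified with its total space, and $L_g$ is its fiber
at a point $g$. An \emph{action} of $X$ or $T$ on a line bundle over $G$ or $A$
is always linear on the fibers and covers the action by translations. Since
$\pi$ is a $T$-torsor, $\pi^*$ is an equivalence from line bundles on $A$ to
line bundles on $G$ with an action of $T$. We denote its inverse by
$K\mapsto K/T$. Actions of $X$ on $K/T$ correspond to actions of $X$ on $K$
that commute with $T$.

We use three standard facts on abelian schemes, valid over any base (see
\cite[Chp 6]{GIT}, \cite[Chp I, \S1]{FC} and, for the last one,
\cite[\S18]{Oort} or \cite[\S3]{RR}).
\begin{enumerate}
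\item[(A1)] An $S$-morphism from an abelian $S$-scheme to an affine $S$-scheme
factors through $S$.
\item[(A2)] The group $A^*(U)$ consists of the classes modulo $\Pic(U)$ of
line bundles on $A_U$ that are algebraically trivial on the geometric fibers.
For every line bundle $N$ on $A$, the map $\varphi_N$ is a homomorphism from
$A$ to $A^*$.
\item[(A3)] (Barsotti--Weil) Sending an extension of $A_U$ by $\Gm$ to the line
bundle of its underlying torsor is an isomorphism
$\Ext^1(A_U,\Gm)\simeq A^*(U)$.
\end{enumerate}

\section{Line bundles on 1-motives and the Cartier dual}

The stack $[G/X]$ is the stack associated with the action groupoid of $X$ on
$G$. Since line bundles satisfy descent, a line bundle on $M$ is therefore the
same as a line bundle $L$ on $G$ with an action $\delta$ of $X$.

Let us recall the definition of $M^*=[u':T^D\to G']$ from
\cite[(10.2.11)]{D}. A point of $G'(U)$ is an isomorphism class of pairs
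$(E,\vt)$, where $E$ is an extension of $A_U$ by $\Gm$ and $\vt:X_U\to E$ is a
homomorphism lifting $\pi\circ u$. Forgetting $\vt$ gives an exact sequence
\[
0\longrightarrow X^D\longrightarrow G'\stackrel{\pi'}{\longrightarrow}
A^*\longrightarrow0,
\]
and adding a point $\eta$ of $X^D$ replaces $\vt$ with $\eta\vt$. For
$\chi\in T^D(U)$, the point $u'(\chi)$ is the push-out
\begin{equation}\label{eq:pushout}
\chi_*G=(G_U\times\Gm)/\{(t,\chi(t)^{-1}):t\in T\},\qquad\vt(x)=(u(x),1).
\end{equation}
A morphism of 1-motives respects the toric parts, and its transpose is given by
pullback on both $T^D$ and $G'$. We restate this definition in terms of line
bundles.

\begin{definition}
An \emph{admissible bundle} over $U$ is a line bundle $K$ on $G_U$ with
commuting actions of $X$ and $T$, such that $K/T$ is algebraically trivial on
the geometric fibers of $A_U\to U$.
\end{definition}

\begin{lemma}\label{lem:dual}
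The group of isomorphism classes of admissible bundles over $U$, modulo
$\Pic(U)$, is identified with $G'(U)$, functorially in $U$ and in $M$. The
point $[K]$ defined by $K$ lies above $K/T\in A^*(U)$, and:
\begin{enumerate}
\item if $\eta\in X^D(U)$, multiplying the action of each $x$ by $\eta(x)$
changes $[K]$ into $\eta+[K]$;
\item if $\chi\in T^D(U)$ and $K$ has a nowhere vanishing $X$-invariant section
$s$ with $s(t+g)=\chi(t)\,t\cdot s(g)$, then $[K]=u'(\chi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E$ be an extension of $A_U$ by $\Gm$ and $P$ its line bundle. The group
$E$ acts on $P$ by translations. By (A1) the automorphisms of $P$ over the
identity of $A_U$ are the scalars, and this remains true after base change.
So $E$ is the sheaf of all automorphisms of $P$ that cover a translation, and
the lifts $\vt$ are exactly the actions of $X$ on $P$. Distinct actions are not
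isomorphic, since they commute with scalars. By (A3) and descent along $\pi$,
the map $(E,\vt)\mapsto\pi^*P$ is the required identification, and (1) is
clear. In (2), the section $s$ identifies $K$ with $G_U\times\mathbb{A}^1$,
with the actions
\[
t\cdot(g,z)=(t+g,\chi(t)^{-1}z),\qquad x\cdot(g,z)=(u(x)+g,z).
\]
This is the admissible bundle attached to \eqref{eq:pushout}.
\end{proof}

\section{Actions of the toric part}\label{sec:torus}

Both lemmas of this section are classical. The first is a special case of
Rosenlicht's lemma on units. The second is the usual divisor argument from the
theory of linearizations (see for instance \cite{Brion}).

\begin{lemma}\label{lem:units}
Let $U$ be an $S$-scheme, and suppose that $U$ is reduced or that $T=0$. Let
$c$ be an invertible function on $T_U\times_UG_U$ with $c(0,g)=1$ for all $g$.
Then $c(t,g)=\chi(t)$ for a unique $\chi\in T^D(U)$.
\end{lemma}

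\begin{proof}
The case $T=0$ is trivial, so let $U$ be reduced. We must show that
$c(t,g)=c(t,0)$ and $c(t+t',0)=c(t,0)c(t',0)$. These are identities between
functions on smooth $U$-schemes, which are reduced, so we may check them on
geometric fibers. There $c$ is a unit in a ring of Laurent polynomials over the
domain $\Gamma(G,\cO_G)$. Hence it is a monomial $b(g)\chi(t)$, and $t=0$ gives
$b=1$.
\end{proof}

\begin{lemma}\label{lem:action}
Suppose that $S$ is normal. \'Etale locally on $S$, every line bundle $L$ on
$G$ is a pullback from $A$, and so admits an action of $T$.
\end{lemma}

\begin{proof}
We may assume that $T$ is split. Since $A$ and $G$ are of finite presentation,
the limit arguments of \cite[\S8]{EGA} let us replace $S$ by the spectrum of
one of its local rings, and then by that of a finitely generated subring over
which all the data are defined. We can take this subring normal, because its
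normalization is finite over it and lies in the local ring. Now $A$ and $G$ are
noetherian, normal and integral, and $A$ is covered by open sets $V=\Spec R$
with $\pi^{-1}(V)=\Spec R[z_1^{\pm1},\dots,z_r^{\pm1}]$.

The generic fiber of $\pi$ is the spectrum of a factorial ring, so
$L\simeq\cO_G(D)$ for a divisor $D$ that does not meet this fiber. Let $Z$ be a
component of $D$ and $Q\neq A$ the closure of its image. Then $\pi^{-1}(Q)$ is
integral, contains $Z$ and is not $G$. So it equals $Z$, and $Q$ has
codimension one by flatness. Thus $D=\pi^*C$ for a Weil divisor $C$ on $A$. The
order of a Laurent polynomial along the preimage of a prime divisor of $V$ is
the least order of its coefficients along that divisor. Therefore
$\cO_G(D)=\pi^*\cO_A(C)$, and $\cO_A(C)$ is invertible by flat descent.
\end{proof}

\section{Construction of $\Phi:\Pic(M)/\Pic(S)\to\Hom(M,M^*)$}

Assume \eqref{H}, and let $(L,\delta)$ be a line bundle on $M$. Suppose first
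that $L$ also carries an action $\rho$ of $T$, and put $N=L/T$.

The commutator $\delta_x\rho_t\delta_x^{-1}\rho_t^{-1}$ covers the identity of
$G$. So it is the multiplication by an invertible function on
$X\times_ST\times_SG$, which equals $1$ for $t=0$. As $X$ is \'etale over $S$,
Lemma~\ref{lem:units} applies with $U=X$. It gives a morphism
$\lambda:X\to T^D$ such that
\begin{equation}\label{eq:comm}
\delta_x\rho_t=\lambda(x)(t)\,\rho_t\delta_x.
\end{equation}
Since $\delta_{x+y}=\delta_x\delta_y$, this morphism is a homomorphism. Let
$\lambda^D:T\to X^D$ be its dual, given by $\lambda^D(t)(x)=\lambda(x)(t)$.

For $a\in G(U)$, consider the line bundle $K_a=\mu_a^*L\otimes L^{-1}$ on
$G_U$. A point of $K_a$ above $g$ is a linear map $\phi:L_g\to L_{a+g}$, and
$X$ and $T$ act on $K_a$ by conjugation:
\begin{equation}\label{eq:conj}
x\cdot\phi=\delta_x\,\phi\,\delta_x^{-1},\qquad
t\cdot\phi=\rho_t\,\phi\,\rho_t^{-1}.
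\end{equation}
These two actions commute, because $\delta_x\rho_t$ and $\rho_t\delta_x$ differ
by a scalar that is the same on all fibers of $L$. Moreover
$K_a/T=\mu_{\pi(a)}^*N\otimes N^{-1}$, so $K_a$ is admissible by (A2). By
Lemma~\ref{lem:dual} we obtain a morphism of schemes
\[
f:G\longrightarrow G',\qquad a\longmapsto[K_a],
\]
such that $\pi'\circ f=\varphi_N\circ\pi$.

\begin{proposition}\label{prop:morphism}
For all points $x$ of $X$, $t$ of $T$ and $a,b$ of $G$, we have
\begin{enumerate}
\item $f(u(x))=u'(\lambda(x))$;
\item $f(t+a)=\lambda^D(t)+f(a)$;
\item $f(a+b)=f(a)+f(b)$.
\end{enumerate}
In particular $(\lambda,f)$ is a morphism of 1-motives from $M$ to $M^*$:
\[
\xymatrix{X\ar[r]^{\lambda}\ar[d]_u&T^D\ar[d]^{u'}\\ G\ar[r]_f&G'.}
\]
\end{proposition}

\begin{proof}
(1) The maps $s(g)=\delta_x:L_g\to L_{u(x)+g}$ form a nowhere vanishing section
of $K_{u(x)}$. It is $X$-invariant because $X$ is commutative. By
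\eqref{eq:comm} we have
$\delta_x=\lambda(x)(t)\,\rho_t\delta_x\rho_t^{-1}$, that is,
$s(t+g)=\lambda(x)(t)\,t\cdot s(g)$. Apply Lemma~\ref{lem:dual}(2).

(2) The map $\phi\mapsto\rho_t\phi$ is an isomorphism $K_a\to K_{t+a}$. It is
$T$-equivariant because $T$ is commutative, and \eqref{eq:comm} gives
$x\cdot(\rho_t\phi)=\lambda(x)(t)\,\rho_t(x\cdot\phi)$. Apply
Lemma~\ref{lem:dual}(1).

(3) Put $e(a,b)=f(a+b)-f(a)-f(b)$. Since $\pi'\circ f=\varphi_N\circ\pi$ is a
homomorphism, $e$ takes its values in the torus $X^D$. By (2) it is invariant
under $T\times_ST$, so it factors through $A\times_SA$. By (A1) it is constant,
equal to $e(0,0)=-f(0)$, and $f(0)=0$ by (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:units}, any other action of $T$ on $L$ has the form
$\chi(t)\rho_t$ for a character $\chi$. This scalar cancels in \eqref{eq:comm}
and in \eqref{eq:conj}. So $(\lambda,f)$ does not depend on $\rho$, but only on
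the isomorphism class of $(L,\delta)$. Its formation commutes with base change,
since we may use the pullback of $\rho$.

Now let $(L,\delta)$ be arbitrary. An action $\rho$ exists over the members of
an \'etale covering $\{S_i\to S\}$, by Lemma~\ref{lem:action} if $S$ is normal
and trivially if $T=0$. Hypothesis \eqref{H} still holds over $S_i$ and
$S_i\times_SS_j$. Hence the local morphisms $(\lambda,f)$ agree on the overlaps
and glue to a morphism $\Phi(L):M\to M^*$.

The remaining assertions are \'etale local on $S$, so we may assume that the
bundles involved carry actions of $T$. On $L\otimes L'$ we use the tensor
product of these actions. The commutators multiply and
$K_a(L\otimes L')=K_a(L)\otimes K_a(L')$, so $\Phi$ is a homomorphism. If $L$
comes from $S$, we use the obvious action. Then $\lambda=0$ and $K_a$ is
trivial together with its actions, so $\Phi(L)=0$. For a morphism $F:M_1\to M$,
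we use on $F^*L$ the pullback of $\rho$. The commutator at $(x,t)$ is then
$\lambda(F(x))(F(t))$, and $K_a(F^*L)=F^*K_{F(a)}(L)$. These two identities say
that $\Phi(F^*L)=F^t\circ\Phi(L)\circ F$. Finally, if $M=A$ then $G'=A^*$ and
$f=\varphi_N$.
\end{proof}

\begin{example}
Let $S$ be normal and $M=[\ZZ\to\Gm]$, with $1\mapsto q$. Take
$L=\Gm\times\mathbb{A}^1$ with $\delta_1(g,z)=(qg,gz)$ and
$\rho_t(g,z)=(tg,z)$. Then $\lambda(1)(t)=t$, and the generator of $\ZZ$ acts on
$K_a$ by the factor $ag/g=a$. So $\Phi(L)$ is the identity of $M=M^*$, as one
expects from the principal polarization of the Tate curve.
\end{example}

\begin{remark}\label{rem:comparison}
Our $\Phi$ is the homomorphism of \cite{BB}. Let $S$ be normal and, working
locally, let $L=\pi^*N$. The morphism of \cite[\S5]{BB} is a pair
$(h^D,\widetilde{\varphi})$. Its component $\widetilde{\varphi}$ sends $a$ to
$\mu_{\pi(a)}^*N\otimes N^{-1}$, with the action of $X$ whose pullback to $G$
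is $\mu_a^*\delta_x\otimes\delta_x^{-1}$. This is the action \eqref{eq:conj},
so $\widetilde{\varphi}=f$. The map $h$ is by definition the restriction of
$\widetilde{\varphi}$ to $T$, so $h=\lambda^D$ by
Proposition~\ref{prop:morphism}(2). If instead $T=0$ and $S$ is arbitrary, the
morphism of \cite[\S\S6--7]{BB} sends $a$ to a point of $M^*=G'$ whose line
bundle on $M$ is $K_a$ modulo $\Pic(U)$. By Lemma~\ref{lem:dual} this point is
$f(a)$.
\end{remark}

\begin{remark}
Normality is needed only in Lemma~\ref{lem:action}. Over any reduced base, the
same proof defines $\Phi$ on the subgroup of those line bundles on $M$ whose
pullback to $G$ comes from $A$ \'etale locally on $S$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BB} C. Bertolin and S. Brochard, \emph{Morphisms of 1-motives defined
by line bundles}, Int. Math. Res. Not., doi:10.1093/imrn/rny139. We follow the
numbering of arXiv:1604.02381.

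\bibitem{BG} C. Bertolin and F. Galluzzi, \emph{A note on divisorial
correspondences of extensions of abelian schemes by tori}, arXiv:1902.07448.

\bibitem{BL} S. Bosch and W. L\"utkebohmert, \emph{Degenerating abelian
varieties}, Topology \textbf{30} (1991), 653--698.

\bibitem{Breen} L. Breen, \emph{Fonctions th\^eta et th\'eor\`eme du cube},
Lecture Notes in Math. 980, Springer, 1983.

\bibitem{Brion} M. Brion, \emph{On linearization of line bundles}, J. Math.
Sci. Univ. Tokyo \textbf{22} (2015), 113--147.

\bibitem{D} P. Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES
\textbf{44} (1974), 5--77.

\bibitem{FC} G. Faltings and C.-L. Chai, \emph{Degeneration of abelian
varieties}, Springer, 1990.

\bibitem{FRSS} T. Foster, J. Rabinoff, F. Shokrieh and A. Soto,
\emph{Non-Archimedean and tropical theta functions}, arXiv:1705.08212.

\bibitem{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie
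alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES \textbf{28} (1966).

\bibitem{MB} L. Moret-Bailly, \emph{Pinceaux de vari\'et\'es ab\'eliennes},
Ast\'erisque \textbf{129} (1985).

\bibitem{Mu} D. Mumford, \emph{An analytic construction of degenerating abelian
varieties over complete rings}, Compositio Math. \textbf{24} (1972), 239--272.

\bibitem{GIT} D. Mumford, J. Fogarty and F. Kirwan, \emph{Geometric invariant
theory}, third edition, Springer, 1994.

\bibitem{Oort} F. Oort, \emph{Commutative group schemes}, Lecture Notes in
Math. 15, Springer, 1966.

\bibitem{RR} G. Ribeiro and Z. Rosengarten, \emph{Extensions of abelian schemes
and the additive group}, arXiv:2506.17393.

\end{thebibliography}

\end{document}
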